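# Markov processes that inherit the quasimartingale functions of a given process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beznea and Cîmpean showed that the quasimartingale functions of a right process $X$ survive killing, time change and Bochner subordination. We prove converse results for general Borel right processes. First, if $X$ is transient, then every excessive function of $X$ is excessive for a second process $Y$ if and only if $Y$ is $X$ read along a regenerative family of randomized stopping times. This is a one-sided form of the Blumenthal–Getoor–McKean theorem, and it describes all $S$-subordinations. Second, any process which turns the bounded $1$-excessive functions of $X$ into semimartingales has the same continuous brackets as $X$, up to a change of clock. Thus the semimartingale functions of a diffusion determine its carré du champ up to a scalar factor. Finally, we find all continuous processes that inherit the quasimartingale functions of Brownian motion.

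## 1 Introduction

Let $X$ be a right Markov process on $E$. A function $u$ is a *semimartingale function* (resp. a *quasimartingale function*) for $X$ if $u(X)$ is a semimartingale (resp. a quasimartingale) under every $\mathbb P^x$. Çinlar, Jacod, Protter and Sharpe [CJPS80] identified the first class with the local differences of $1$-excessive functions, and Fukushima [Fu99] described it through the Dirichlet form in the symmetric case. Beznea and Cîmpean [BC18] identified the second class with the differences of finite excessive functions. They deduced that it is inherited by every process $Y$ which is *$S$-subordinate* to $X$ in the sense of Šikić, meaning that each excessive function of $X$ is excessive for $Y$ (see [BC18, Section 3] and [HJ14]). Killing, time change and Bochner subordination produce such processes.

Less is known in the opposite direction. By the theorem of Blumenthal, Getoor and McKean [BGM62], transient processes with the *same* excessive functions are time changes of one another. Shih [Shi67] showed that domination of hitting distributions amounts to killing and time change; see also [BB04]. That hypothesis already excludes Bochner subordination, and we know of no probabilistic description of general $S$-subordination. Nor do we know of a result saying how much of $X$ can be recovered from its semimartingale functions once the cone of excessive functions is forgotten.

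This paper treats both problems. Its structure and main results are as follows.

In Section 2 we prove that, for transient $X$, a process $Y$ is $S$-subordinate to $X$ if and only if it can be realized as
$$Y_t=X_{\tau_t},$$
where $(\tau_t)$ is an increasing family of randomized stopping times and the pair $(X,\tau)$ starts afresh at each $\tau_t$ (Theorem 2.3). In particular $(Y,\tau)$ is a Markov additive process in the sense of [Ci72]. No duality or reference measure is assumed. The embedding of a single distribution is Rost's theorem [Ro71], [Fi88], which we use. Monroe [Mo72] embedded martingales in Brownian motion; see [GU13] for nonnegative supermartingales, [LB26] for regenerative embeddings of Lévy processes, and [So26] for Markovian versions of a single stopping time. Our proof combines a compactness argument in the spirit of Baxter and Chacon [BxC77] with Krylov's method of Markov selection [Kry73].

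In Section 3 we assume only that a process $Z$, which need not be Markov, turns each bounded $1$-excessive function of $X$ into a semimartingale. Theorem 3.1 says that the continuous brackets of $Z$ are then given by the same matrix-valued function of the state as those of $X$, and only the clock may differ. The phenomenon behind this is Ornstein's $L^1$ non-inequality [Or62], which Kirchheim and Kristensen [KK16] extended to variable coefficients on $\mathbb R^n$. In our setting there is no differentiable structure and no assumed inequality. The Fourier argument we use for constant coefficients is close to that of de Leeuw and Mirkil [dLM64].

Section 4 contains two consequences. The energy measures of two processes with the same semimartingale functions differ by a scalar weight (Corollary 4.1). Two well-posed uniformly elliptic diffusions have the same semimartingale functions if and only if their diffusion matrices are proportional (Corollary 4.2).

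In Section 5 we take $X$ to be Brownian motion and also determine the admissible drifts (Theorem 5.1). For reflecting Brownian motion the answer is Král's condition from the theory of double layer potentials.

## 2 $S$-subordination and regenerative time changes

Throughout, $X$ is a Borel right process on a Lusin space $(E,\mathcal B)$, with transition function $(P_t)$, resolvent $(U_\alpha)$, cemetery $\Delta$ and lifetime $\zeta$. We write $U=U_0$ and $E_\Delta=E\cup\{\Delta\}$. Functions on $E$ are extended by zero, and excessive functions are taken to be Borel. A right-continuous, adapted, integrable process $S$ is a *quasimartingale* if
$$\operatorname{Var}(S):=\sup\mathbb E\Big\{\sum_{i=1}^n\big|\mathbb E[S_{t_i}-S_{t_{i-1}}\mid\mathcal F_{t_{i-1}}]\big|+|S_{t_n}|\Big\}<\infty ,$$
the supremum being over $0=t_0\le\dots\le t_n<\infty$. Let $V^\alpha(u)(x)$ be the variation of $(e^{-\alpha t}u(X_t))_t$ under $\mathbb P^x$, and put $V_X=V^0$.

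**Theorem 2.1** ([BC18, Theorem 2.6 and its proof, Corollary 3.2]). *Let $\alpha\ge0$ and let $u$ be a real Borel function. Then $(e^{-\alpha t}u(X_t))_t$ is a quasimartingale under every $\mathbb P^x$ if and only if $u=u'-u''$ with $u',u''$ finite and $\alpha$-excessive. Every such decomposition satisfies $V^\alpha(u)\le u'+u''$, and equality holds for one of them.*

In the rest of this section $X$ is *transient*: there is a Borel function $q$ with $0<q\le1$ on $E$ and $Uq\le1$. We use two facts about finite measures $\mu,\nu$ on $E$.

* **Uniqueness of charges** [Ge90, Section 2]. If $\mu U=\nu U$, then $\mu=\nu$.
* **Rost's theorem** [Ro71], [Fi88]. If $\nu U\le\mu U$, there is a stopping time $T$, for the filtration of $X$ enlarged by an independent uniform variable, such that $\mathbb P^\mu(X_T\in\cdot)=\nu$ on $E$.

**The canonical space.** Let $(h_i)$ be a countable family of $[0,1]$-valued functions which contains $1$, is closed under products and generates $\mathcal B$. Put $g_i=qh_i$. By uniqueness of charges, $x\mapsto(Ug_i(x))_i$ is a Borel injection of $E_\Delta$ into $H=[0,1]^{\mathbb N}$, and it sends $\Delta$ to $0$. We identify $E_\Delta$ with its image.

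Let $\mathbb D$ be the Skorokhod space of càdlàg paths in $H$. Each $Ug_i(X)$ is a right-continuous supermartingale tending to $0$. Hence the paths of $X$ lie in $\mathbb D$ and tend to $\Delta$, and we regard $\mathbb P^x$ as a law on $\mathbb D$. We put $w(\infty)=\Delta$ and $\zeta(w)=\sup\{s:w(s)\ne\Delta\}$, with $\sup\emptyset=0$.

Let $\Omega$ be the set of pairs $\omega=(w,\tau)$, where $w\in\mathbb D$ tends to $\Delta$, and $\tau:[0,\infty)\to[0,\infty]$ is nondecreasing and right-continuous with $\tau_0=0$. On $\Omega$ put $X_s=w(s)$, $Z_t=X_{\tau_t}$, and
$$\mathcal F_s=\sigma(X_r,\ r\le s;\ \ \tau_t\wedge s,\ t\ge0),\qquad \mathcal G_t=\sigma(X_{s\wedge\tau_t},\ s\ge0;\ \ \tau_r,\ r\le t).$$
Each $\tau_t$ is an $(\mathcal F_{s+})$-stopping time, and $\mathcal G_t\subset\mathcal F_{\tau_t+}$. Define the shift
$$\Theta_t\omega=\big(w(\tau_t+\cdot),\ \tau_{t+\cdot}-\tau_t\big)\quad\text{if }\tau_t<\infty ,$$
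and let $\Theta_t\omega$ be the constant pair $(\Delta,0)$ otherwise.

**Definition 2.2.** A probability $R$ on $\Omega$ is a *time change of $X$ from $x$* if $\tau\le\zeta$ a.s. and $(X_s)$ is an $(\mathcal F_s)$-Markov process with law $\mathbb P^x$. Let $F\in\mathcal B$. A *regenerative time change of $X$ on $F$* is a Borel family $(R^x)_{x\in F_\Delta}$, where $R^x$ is a time change of $X$ from $x$, such that for all $x$ and $t$,
$$Z_t\in F_\Delta\quad\text{and}\quad R^x(\Theta_t\in\cdot\mid\mathcal G_t)=R^{Z_t}\qquad R^x\text{-a.s.}$$

The three classical transformations are of this form. For killing, $\tau_t=t$ until $\tau$ jumps to $\zeta$. For the usual time change, $\tau$ is the inverse of a continuous additive functional. For Bochner subordination, $\tau$ is an independent subordinator. In the last two cases $\tau$ is truncated at $\zeta$.

Let $Y$ be a Borel right process on $F\in\mathcal B$, with laws $\mathbb Q^x$, transition function $(Q_t)$ and resolvent $(W_\alpha)$. Here is the main result of this section.

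**Theorem 2.3.** *The following assertions are equivalent.*

*i) If $u$ is a quasimartingale function for $X$, then $u|_F$ is one for $Y$, and $V_Y(u|_F)\le V_X(u)$ on $F$.*

*ii) The restriction to $F$ of each excessive function of $X$ is excessive for $Y$.*

*iii) There is a regenerative time change of $X$ on $F$ under which $(X_{\tau_t})_{t\ge0}$ has transition function $(Q_t)$.*

The proof needs two lemmas, in which we assume ii). The processes $Ug_i(Y)$ are then right-continuous supermartingales, so $\mathbb Q^x$ is also a law on $\mathbb D$. For $x\in F_\Delta$, let $\mathcal C(x)$ be the set of time changes of $X$ from $x$ under which $Z$ is a $(\mathcal G_t)$-Markov process with law $\mathbb Q^x$. The set $\mathcal C(\Delta)$ has one element.

For $\alpha>0$ and $g\in C(H)$ with $g(\Delta)=0$, set
$$N_s=\int_0^se^{-\alpha r}g(X_r)\,dr+e^{-\alpha s}U_\alpha g(X_s),\qquad s\in[0,\infty].$$
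By Laplace inversion, an adapted $E_\Delta$-valued process with paths in $\mathbb D$ is Markov with transition function $(P_s)$ if and only if all the $N$ are martingales. In that case they are a.s. right-continuous, and optional stopping gives the strong Markov property for the right-continuous regularization of the filtration. If the law is already known to be $\mathbb P^x$, it suffices to test countably many $\alpha$, $g$ and $s$.

The same remarks apply to the functionals $N'$ defined with $W_\alpha$ in place of $U_\alpha$. Since $\mathcal F_s$ and $\mathcal G_t$ are countably generated, the graph $\{(x,R):R\in\mathcal C(x)\}$ is Borel.

Let $\mathcal D$ be the set of nonnegative dyadic numbers. Let $\mathbb K$ be the compact space of nondecreasing maps $\mathcal D\to[0,\infty]$, with the product topology. We view $\Omega$ as a Borel subset of $\mathbb D\times\mathbb K$ and use weak convergence of measures on the latter space.

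**Lemma 2.4.** *Each $\mathcal C(x)$ is nonempty and compact.*

*Proof.* Let $\Gamma$ be the compact set of laws of triples $(X,\tau,Y)\in\mathbb D\times\mathbb K\times\mathbb D$ whose first and third marginals are $\mathbb P^x$ and $\mathbb Q^x$. Suppose that $\Phi_1(X,\tau)$ and $\Phi_2(Y,\tau)$ are Borel in the path and continuous in $\tau$, that $\sup_\tau|\Phi_1|$ is $\mathbb P^x$-integrable, and that $\Phi_2$ is bounded. Then
$$\text{the expectation of }\Phi_1\Phi_2\text{ is continuous on }\Gamma. \tag{2.1}$$
Indeed, $\Phi_1$ and $\Phi_2$ are Borel maps from $\mathbb D$ to the separable Banach space $C(\mathbb K)$, so they can be approximated by bounded continuous maps in $L^1(\mathbb P^x)$ and $L^1(\mathbb Q^x)$ respectively.

Consider the $\sigma$-algebras
$$\tilde{\mathcal F}_s=\sigma\big(X_r,\ r\le s;\ \ \tau_t\wedge s,\ (s-\tau_t)^+Y_t,\ t\in\mathcal D\big),$$
$$\tilde{\mathcal G}_t=\sigma\big(e^{-\tau_r},\ r\in\mathcal D\cap[0,t];\ \ (e^{-s}-e^{-\tau_t})^+X_s,\ s\ge0;\ \ Y_t\big),\qquad t\in\mathcal D,$$
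and the following conditions:

* (a) $\tau\le\zeta(X)$, and all the $N(X)$ are $(\tilde{\mathcal F}_s)$-martingales;
* (b$_t$) $\mathbb E[N'_\infty(Y)-N'_t(Y)\mid\tilde{\mathcal G}_t]=0$ for all $N'$;
* (c$_t$) $\mathbb E\big[\int_{\tau_t}^\infty g_i(X_s)\,ds\mid Y_t\big]=Ug_i(Y_t)$ for all $i$.

The inequality in (a) says that $\mathbb E(e^{-\zeta}-e^{-\tau_t})^+=0$ for $t\in\mathcal D$. The other conditions can be tested against finite products of coordinates of the listed generators. By (2.1), they are all closed. Let $\Gamma_n$ be the set of laws in $\Gamma$ satisfying (a), and satisfying (b$_t$) and (c$_t$) for all multiples $t$ of $h=2^{-n}$. These compact sets decrease.

*Step 1: $\Gamma_n\neq\emptyset$.* Apply Rost's theorem to the process on $F\times E$ whose first coordinate is frozen and whose second coordinate moves as $X$. Take as initial measure the image of $Q_{kh}(x,dy)$ under $y\mapsto(y,y)$, and as target $Q_{kh}(x,dy)Q_h(y,dz)$. Their potentials are ordered because $Q_hUg\le Ug$ on $F$ for $g\ge0$. We obtain randomized stopping times $T_k(w,\xi)\le\zeta(w)$ with the following property: if $X_0$ has the law of $Y_{kh}$, then $(X_0,X_{T_k})$ has the law of $(Y_{kh},Y_{(k+1)h})$.

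Take $X$ with law $\mathbb P^x$ and independent uniform variables $\xi_k,\eta_k$. Put $S_0=0$ and
$$S_{k+1}=S_k+T_k(X_{S_k+\cdot},\xi_k).$$
By the strong Markov property, $(X_{S_k})_k$ has the law of $(Y_{kh})_k$. Use $\eta_k$ to sample $Y$ on $[kh,(k+1)h]$ from its $\mathbb Q^x$-conditional law given the endpoints $X_{S_k}$ and $X_{S_{k+1}}$. Then $Y$ has law $\mathbb Q^x$. Set $\tau_t=S_{\lceil t/h\rceil}$ for $t\in\mathcal D$.

The filtration $(\tilde{\mathcal F}_s)$ is contained in that of $X$ enlarged by all the $\xi_k,\eta_k$, so (a) holds. Let $t=kh$. The path $Y_{t+\cdot}$ is a function of $X_{S_k+\cdot}$ and $(\xi_j,\eta_j)_{j\ge k}$. Its conditional law given $\tilde{\mathcal G}_t$ therefore depends only on $X_{S_k}=Y_t$, which gives (b$_t$). The strong Markov property at $S_k$ gives (c$_t$).

*Step 2: $\mathcal C(x)$ is the image of $\Gamma_\infty=\bigcap_n\Gamma_n$ under the map which forgets $Y$.* If $R\in\mathcal C(x)$, the law of $(X,\tau,Z)$ clearly belongs to $\Gamma_\infty$.

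Conversely, take a law in $\Gamma_\infty$ and $t\in\mathcal D$. On $\{\tau_t<\infty\}$ the variable $Y_t$ is $\tilde{\mathcal F}_{\tau_t+}$-measurable. Hence (a) and (c$_t$) give
$$\mathbb E[Ug_i(X_{\tau_t})\mid Y_t]=Ug_i(Y_t)\quad\text{for all }i .$$
Thus the conditional law of $X_{\tau_t}$ given $Y_t=y$ has the same potential as $\delta_y$. By uniqueness of charges, $X_{\tau_t}=Y_t$ a.s.

Next, $\mathbb E\int_{\tau_t}^\infty q(X_s)\,ds=Q_tUq(x)$. This is right-continuous in $t$ and equals $Uq(x)$ at $t=0$. Since $\tau\le\zeta$ and $q>0$, it follows that a.s. $\tau_0=0$ and $\tau$ is right-continuous along $\mathcal D$. So $(X,\tau)\in\Omega$, and $Y=Z$ by right-continuity.

By (a), $X$ is $(\mathcal F_s)$-Markov. For $t\in\mathcal D$ we have $\tilde{\mathcal G}_t=\mathcal G_t$ up to null sets, so (b$_t$) and the right-continuity of $N'$ show that $Z$ is $(\mathcal G_t)$-Markov. This proves Step 2. The lemma follows because $\Gamma_\infty$ is nonempty and compact. ∎

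If $\tau_t(\omega)<\infty$ and $X_0(\omega')=Z_t(\omega)$, let $\omega\oplus_t\omega'$ be the element of $\Omega$ which agrees with $\omega$ on the generators of $\mathcal G_t$ and is mapped to $\omega'$ by $\Theta_t$. Otherwise put $\omega\oplus_t\omega'=\omega$. For a $\mathcal G_t$-measurable kernel $K$, let $R\otimes_tK$ be the law of $\omega\oplus_t\omega'$ under $R(d\omega)K^\omega(d\omega')$. Let $R_t^\omega$ be a regular conditional law of $\Theta_t$ given $\mathcal G_t$, so that $R=R\otimes_tR_t$.

Call a family $\mathcal C'(x)\subset\mathcal C(x)$, $x\in F_\Delta$, *stable* if its values are nonempty and compact, its graph is Borel, and the following hold for all $R\in\mathcal C'(x)$ and $t\ge0$:

* (S1) $R_t^\omega\in\mathcal C'(Z_t(\omega))$ for $R$-a.e. $\omega$;
* (S2) if $K^\omega\in\mathcal C'(Z_t(\omega))$ for $R$-a.e. $\omega$, then $R\otimes_tK\in\mathcal C'(x)$.

**Lemma 2.5.** *The family $\mathcal C$ is stable.*

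*Proof.* Only (S1) and (S2) remain to be checked. Both operations preserve $\tau\le\zeta$.

(S1). By the strong Markov property of $X$ at $\tau_t$ and the Markov property of $Z$ at $t$, the laws of $X$ and $Z$ under $R_t^\omega$ are $\mathbb P^{Z_t(\omega)}$ and $\mathbb Q^{Z_t(\omega)}$. Moreover $\Theta_t^{-1}\mathcal F_s\subset\mathcal F_{(\tau_t+s)+}$ and $\Theta_t^{-1}\mathcal G_r\subset\mathcal G_{t+r}$. By optional stopping, each of the countably many martingale identities holds under $R_t^\omega$ for a.e. $\omega$.

(S2). Put $R'=R\otimes_tK$. It agrees with $R$ on $\mathcal G_t$, so $N'(Z)$ is an $R'$-martingale on $[0,t]$. It is one on $[t,\infty]$ by the choice of $K$.

Now let $A\in\mathcal F_s$. The event $A_1=A\cap\{\tau_t\ge s\}$ belongs to $\mathcal F_s\cap\mathcal G_t$, and $N_s1_{A_1}$ is $\mathcal G_t$-measurable. Under both $R$ and $R'$, the conditional expectation of $N_\infty$ given $\mathcal G_t$ is $N_{\tau_t}$. Hence
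$$R'[(N_\infty-N_s)1_{A_1}]=R[(N_\infty-N_s)1_{A_1}]=0 .$$
If instead $s'=s-\tau_t(\omega)>0$, then $\{\omega':\omega\oplus_t\omega'\in A\}\in\mathcal F_{s'}$, and $K^\omega$-a.s.
$$(N_\infty-N_s)(\omega\oplus_t\omega')=e^{-\alpha\tau_t(\omega)}(N_\infty-N_{s'})(\omega').$$
So $A\setminus A_1$ also contributes $0$, and $N$ is an $R'$-martingale. ∎

*Proof of Theorem 2.3.* The implication ii) ⇒ i) follows from Theorem 2.1.

To deduce ii) from i) or iii), it suffices to consider a bounded excessive function $u$. Under i), $Q_tu\le V_Y(u|_F)\le V_X(u)\le u$, and $u(Y)$ is right-continuous, so $u|_F$ is excessive for $Y$. Under iii), $Q_tu(x)=R^x[u(X_{\tau_t})]$. This is at most $u(x)$ by optional stopping, and it tends to $u(x)$ as $t\downarrow0$.

It remains to prove ii) ⇒ iii). We shrink $\mathcal C$ to a stable family of singletons.

*Step 1: the functionals.* A *word* is a sequence $\gamma=((\alpha_1,f_1),\dots,(\alpha_m,f_m))$ with $m\ge1$, where the $\alpha_j$ are positive integers and the $f_j$ lie in a fixed countable dense subset of $C(H)$. With $s_0=0$ and $\lambda$ a positive integer, put
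$$I_\gamma(T)=\int_{0<s_1<\dots<s_m<T}\ \prod_{j=1}^me^{-\alpha_j(s_j-s_{j-1})}f_j(X_{s_j})\,ds,\qquad J_{\lambda,\gamma}(R)=R\Big[\int_0^\infty e^{-\lambda t}I_\gamma(\tau_t)\,dt\Big].$$
The function $I_\gamma$ is bounded and continuous on $[0,\infty]$. Convergence in $\mathbb K$ implies convergence of the right-continuous regularizations outside a countable set of times. So (2.1) shows that $J_{\lambda,\gamma}$ is continuous on each $\mathcal C(x)$.

Let $\gamma^{(j)}$ be $\gamma$ with its first $j$ letters removed. Splitting the integral according to the number of the $s_i$ below $\tau_t$ gives
$$I_\gamma(\tau_{t+r})=I_\gamma(\tau_t)+\sum_{j=0}^{m-1}\beta_j\cdot I_{\gamma^{(j)}}(\tau_r)\circ\Theta_t ,$$
where the $\beta_j$ are bounded, $\mathcal G_t$-measurable and independent of $r$, and $\beta_0=e^{-\alpha_1\tau_t}$. Therefore
$$J_{\lambda,\gamma}(R\otimes_tK)=c+e^{-\lambda t}\sum_{j=0}^{m-1}R\big[\beta_j\,J_{\lambda,\gamma^{(j)}}(K)\big], \tag{2.2}$$
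where $c$ does not depend on $K$. Enumerate the functionals as $J_1,J_2,\dots$ so that $J_{\lambda,\gamma^{(j)}}$ precedes $J_{\lambda,\gamma}$ whenever $j\ge1$.

*Step 2: successive maximization.* Put $\mathcal C_0=\mathcal C$. Let $\mathcal C_n(x)$ be the set of maximizers of $J_n$ on $\mathcal C_{n-1}(x)$, and let $v_n(x)$ be the maximum. We show by induction that $\mathcal C_n$ is stable.

A Borel set with compact sections has a Borel projection and a Borel selection [Ke95, Theorem 18.18]. Hence $v_n$ and the graph of $\mathcal C_n$ are Borel, and there is a Borel map $y\mapsto\sigma(y)\in\mathcal C_n(y)$.

Write $J_n=J_{\lambda,\gamma}$ and let $K^\omega\in\mathcal C_{n-1}(Z_t(\omega))$. The earlier functionals are constant on each $\mathcal C_{n-1}(y)$, so only the term $j=0$ of (2.2) depends on $K$. Let $R\in\mathcal C_n(x)$. Comparing $R=R\otimes_tR_t$ with $R\otimes_t\sigma(Z_t)\in\mathcal C_{n-1}(x)$, we get
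$$R[\beta_0\,v_n(Z_t)]\le R[\beta_0\,J_n(R_t)].$$
But $J_n(R_t)\le v_n(Z_t)$, so equality holds a.s. on $\{\tau_t<\infty\}$. On $\{\tau_t=\infty\}$ it holds because $Z_t=\Delta$. This is (S1) for $\mathcal C_n$. Then (2.2) gives $J_n(R\otimes_tK)=J_n(R)$ whenever $K^\omega\in\mathcal C_n(Z_t(\omega))$, which is (S2).

It follows that $\mathcal C_\infty=\bigcap_n\mathcal C_n$ is stable. Let $(R^x)$ be a Borel selection of it.

*Step 3: uniqueness.* Let $R\in\mathcal C_\infty(x)$. All the $J_{\lambda,\gamma}$ agree at $R$ and $R^x$. Inverting the Laplace transforms in $\lambda,\alpha_1,\dots,\alpha_m$ and using right-continuity, we see that $R$ and $R^x$ give the same integral to
$$f_1(X_{s_1})\cdots f_m(X_{s_m})1_{\{s_m<\tau_t\}},\qquad s_1\le\dots\le s_m .$$
So they agree on $A\cap\{s<\tau_t\}$ for $A\in\sigma(X_r,r\le s)$. Since $\{s<\tau_t\}\in\mathcal F_{s+}$, the Markov property extends this to all $A\in\sigma(X)$. Thus $(X,\tau_t)$ has the same law under $R$ and $R^x$.

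Suppose that for every starting point the same is known for $X$ together with any $k-1$ values of $\tau$. Let $t_1<\dots<t_k$. The variable $(X,\tau_{t_1},\dots,\tau_{t_k})$ is a function of
$$(X_{\cdot\wedge\tau_{t_1}},\tau_{t_1})\quad\text{and}\quad(X,\tau_{t_2-t_1},\dots,\tau_{t_k-t_1})\circ\Theta_{t_1}.$$
The first of these has the same law under $R$ and $R^x$. By (S1) and the induction hypothesis, the conditional law of the second given $\mathcal G_{t_1}$ is computed from $R^{Z_{t_1}}$ in both cases. By induction, $R=R^x$.

Hence $\mathcal C_\infty(x)=\{R^x\}$, and (S1) is the regeneration property. ∎

**Example.** The finite excessive functions of Brownian motion on $(0,\infty)$, killed at $0$, are the nonnegative concave functions, and these are nondecreasing. Jensen's inequality and Theorem 2.3 give a Markovian form of Monroe's theorem.

**Corollary 2.6.** *A Borel right process on $(0,\infty)$, with cemetery $0$, is a supermartingale from every starting point if and only if it is a regenerative time change of Brownian motion killed at $0$.*

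**Remark 2.7.** Transience cannot be dropped. Every right process on $\mathbb R$ is $S$-subordinate to linear Brownian motion, whose excessive functions are constant. A finite time change of Brownian motion, however, is a semimartingale.

## 3 Semimartingale functions determine the diffusion part

From now on $X$ is an arbitrary Borel right process. Let $\mathcal A$ be the space of differences of bounded $1$-excessive functions, with the norm
$$\|u\|=\inf\{\|u'+u''\|_\infty:\ u=u'-u'',\ u',u''\text{ $1$-excessive}\}.$$
It is a Banach space, since sums of $1$-excessive functions are $1$-excessive. It is a vector lattice containing $1_E$ and all $U_\alpha g$ with $\alpha>0$ and $g$ bounded. Hence countably many of its elements generate $\mathcal B$, and it is dense in $L^1(m)$ for each finite measure $m$.

For $u\in\mathcal A$ write $u(X)=u(X_0)+M+A$ with $A$ predictable and of finite variation. The Doob–Meyer estimates for bounded supermartingales, applied on unit intervals, show that $M$ is a square integrable martingale on bounded intervals and
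$$\sup_x\mathbb E^x\int_0^\infty e^{-t}\big(|dA_t|+d[u(X)]_t\big)<\infty. \tag{3.1}$$

Let $f=(f_1,\dots,f_k)\in\mathcal A^k$. By [CJPS80, Section 3], the continuous brackets of $f(X)$ can be chosen as additive functionals, valid under every $\mathbb P^x$. Put $C=\sum_i[f_i(X)]^c$. By Motoo's theorem [Sh88, §66], there is a universally measurable function $a$ on $E$, with values in the nonnegative definite matrices of trace one, such that
$$[f_i(X),f_j(X)]^c_t=\int_0^ta_{ij}(X_s)\,dC_s . \tag{3.2}$$
So $a$ is the diffusion matrix of $f(X)$ in the clock $C$.

Let $Z$ be an adapted $E_\Delta$-valued process on some filtered probability space satisfying the usual hypotheses. We assume throughout this section that
$$u(Z)\text{ is a semimartingale for every }u\in\mathcal A. \tag{3.3}$$
In particular $Z$ is optional, after a null set is discarded.

**Theorem 3.1.** *Assume (3.3). Let $f,C,a$ be as in (3.2), and put $C^Z=\sum_i[f_i(Z)]^c$. Then the following assertions hold.*

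*i) Almost surely, for all $i,j$ and $t$,*
$$[f_i(Z),f_j(Z)]^c_t=\int_0^ta_{ij}(Z_s)\,dC^Z_s .$$

*ii) If $N\in\mathcal B$ and $\int1_N(X)\,dC=0$ under every $\mathbb P^x$, then $\int1_N(Z)\,dC^Z=0$ a.s.*

If i) failed, we could build rapidly oscillating functions with small drift along $X$ and large drift along $Z$. Three lemmas prepare this construction.

**Notations.** For a symmetric matrix $a$, put $a[\xi]=a\xi\cdot\xi$. Call $a$ *lattice positive* if $a[\xi]>0$ for all $\xi\in\mathbb Z^k\setminus\{0\}$; such a matrix may be degenerate. For a finitely supported real family $\varphi=(\varphi_\xi)$ indexed by $\mathbb Z^k\setminus\{0\}$, put
$$p(\varphi,a)=\int_{\mathbb T^k}\Big|\sum_\xi\varphi_\xi\,a[\xi]\cos(\xi\cdot\theta)\Big|\,d\theta ,$$
where $d\theta$ is the normalized measure on $\mathbb T^k=(\mathbb R/2\pi\mathbb Z)^k$.

**Lemma 3.2.** *Let $a$ be lattice positive, and set $\varphi^L_\xi(a)=a[\xi]^{-1}\prod_i(1-|\xi_i|/L)^+$ for integers $L\geq 1$. Then $p(\varphi^L(a),a)\le2$. If $c$ is symmetric and is not a multiple of $a$, then $p(\varphi^L(a),c)\to\infty$ as $L\to\infty$.*

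*Proof.* The first quantity is the $L^1$-distance between the Fejér kernel and $1$.

Suppose that the second stays bounded along a subsequence. A weak limit is then a finite signed measure $\mu$ on $\mathbb T^k$ with $\hat\mu(\xi)=c[\xi]/a[\xi]$ for $\xi\ne0$. Fix $\xi_0\in\mathbb Z^k\setminus\{0\}$, and average $\hat\mu$ over the lattice points of $j^2\xi_0+[-j,j]^k$. By dominated convergence these averages tend to $\mu(\{0\})$. By homogeneity they tend to $c[\xi_0]/a[\xi_0]$. Hence $c=\mu(\{0\})\,a$. ∎

**Lemma 3.3.** *Let $S$ be an $\mathbb R^k$-valued semimartingale with $[S^i,S^j]^c=\int c^{ij}dC$, where $C$ is continuous and increasing, and $c$ is lattice positive $dC$-a.e. Then almost surely, for all $\psi\in L^1(dC)$, all bounded measurable $\beta:\mathbb R_+\to\mathbb R^l$ and all continuous $\Phi$ on $\mathbb R^l\times\mathbb T^k$,*
$$\lim_{n\to\infty}\int\psi_t\,\Phi(\beta_t,nS_t)\,dC_t=\int\psi_t\int_{\mathbb T^k}\Phi(\beta_t,\theta)\,d\theta\,dC_t .$$

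*Proof.* Let $\xi\in\mathbb Z^k\setminus\{0\}$. By the occupation density formula, the image of $c[\xi]\,dC$ under $t\mapsto\xi\cdot S_t$ is a.s. absolutely continuous. Since $c[\xi]>0$, so is the image of any finite measure that is absolutely continuous with respect to $dC$. The Riemann–Lebesgue lemma gives the assertion for $\Phi(b,\theta)=h(b)e^{i\xi\cdot\theta}$. The general case follows from the Stone–Weierstrass theorem. ∎

In the next lemma the traces need not be one. We assume (3.2) with $a$ bounded and with $C$ of bounded $1$-potential. We also write $[f_i(Z),f_j(Z)]^c=\int c^{ij}dC^Z$ with $c$ bounded and predictable. For a finite measure $\nu$, define the finite measure
$$m_\nu(h)=\mathbb E^\nu\int_0^\infty e^{-t}h(X_t)\,dC_t .$$

**Lemma 3.4.** *Let $\varphi=(\varphi_\xi)$ be a finitely supported family in $\mathcal A$, and put*
$$g_n=n^{-2}\sum_\xi\varphi_\xi\cos(n\,\xi\cdot f).$$

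*i) Each $g_n$ belongs to $\mathcal A$. If $a$ is lattice positive $m_\nu$-a.e., then*
$$\limsup_n\nu(V^1(g_n))\le\tfrac12\int p(\varphi,a)\,dm_\nu .$$

*ii) If $c$ is lattice positive $dC^Z$-a.e., there are predictable processes $H^n$ with $|H^n|\le1$ such that, for all $r<s$,*
$$\int_{(r,s]}H^n\,dg_n(Z)\longrightarrow\tfrac12\int_r^sp(\varphi(Z_t),c_t)\,dC^Z_t\quad\text{in probability}.$$

*Proof.* Write $g_n=\Psi_n(\varphi,f)$. On a convex bounded set containing the range of $(\varphi,f)$, the Hessian of $\Psi_n$ is bounded uniformly in $n$. Its gradient, and those second derivatives which involve a $\varphi$-variable, are $O(1/n)$. With $S=(\varphi,f)(Z)$, Itô's formula gives
$$dg_n(Z)=\nabla\Psi_n(S_-)\cdot dS-\tfrac12\sum_\xi\varphi_\xi(Z)\,c[\xi]\cos(n\,\xi\cdot f(Z))\,dC^Z+dK^n . \tag{3.4}$$
Here $K^n$ has finite variation, and for a constant $b$ independent of $n$,
$$\int_{(r,s]}|dK^n|\le\frac bn\int_r^sd\operatorname{tr}[S]^c+b\sum_{r<t\le s}\Big(|\Delta S_t|^2\wedge\frac{|\Delta S_t|}n\Big). \tag{3.5}$$
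The right side of (3.5) tends to $0$ and is at most $b\int_{(r,s]}d\operatorname{tr}[S]$.

For ii), let $H^n$ be the sign of the $dC^Z$-density in (3.4), computed with the left limits $S_-$. The contributions of the first and last terms of (3.4) tend to $0$ in probability. Lemma 3.3 applies to the middle term.

For i), use (3.4) with $X,a,C$ in place of $Z,c,C^Z$. It shows that $e^{-t}g_n(X_t)$ is a martingale plus an adapted process $B^n$ of integrable variation. Since $e^{-t}g_n(X_t)\to0$ boundedly,
$$V^1(g_n)(x)\le\mathbb E^x\int_0^\infty|dB^n|\le\tfrac12\,\mathbb E^x\int_0^\infty e^{-t}\Big|\sum_\xi\varphi_\xi\,a[\xi]\cos(n\,\xi\cdot f)\Big|(X_t)\,dC_t+\varepsilon_n(x).$$
By (3.1) and (3.5), the errors $\varepsilon_n$ are uniformly bounded and tend to $0$ pointwise. Thus $V^1(g_n)$ is bounded, and $g_n\in\mathcal A$ by Theorem 2.1. Integrate against $\nu$, and apply Lemma 3.3 and dominated convergence. ∎

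*Proof of Theorem 3.1.* i). Let $c$ be a predictable density, of trace one, of $[f(Z)]^c$ with respect to $C^Z$. Let $\Pi$ be the finite measure $e^{-C^Z_t}dC^Z_t\,d\mathbb P$. Let $\nu$ be its image under $(\omega,t)\mapsto Z_t(\omega)$. It is carried by $E$, because $d[f_i(Z)]^c$ does not charge $\{f_i(Z)=0\}$. Put $m=\nu+m_\nu$. After changing $a$ on an $m$-null set we may take it Borel.

*Step 1: reduction.* If $b\ne0$ is nonnegative definite and $\xi\ne0$, the set of matrices $\Lambda$ with $b[\Lambda\xi]=0$ is Lebesgue null. By Fubini's theorem there is an invertible $\Lambda$ such that $\Lambda^{T}a\Lambda$ is lattice positive $m$-a.e. and $\Lambda^{T}c\Lambda$ is lattice positive $\Pi$-a.e. Replace $f,a,c$ by $\Lambda^Tf$, $\Lambda^Ta\Lambda$, $\Lambda^Tc\Lambda$, and keep $C$ and $C^Z$. Since the original matrices have trace one, it suffices to show that
$$B=\{(\omega,t):\ c_t\text{ is not a multiple of }a(Z_t)\}$$
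is $\Pi$-null.

*Step 2: test functions.* Fix $j\ge1$. By Lemma 3.2, choose $L$ such that
$$\Pi\big(B\cap\{p(\varphi^L(a(Z)),c)\le4^j+1\}\big)<2^{-j}.$$
Multiply the family $\varphi^L(a)$ by the indicator of a set on which it is bounded and whose complement has $\nu$-measure less than $2^{-j}$. Then approximate its finitely many components in $L^1(m)$ by elements of $\mathcal A$. For fixed $L$ and bounded matrices, $p$ is Lipschitz in $\varphi$. We therefore obtain a family $\varphi^{(j)}$ in $\mathcal A$ with
$$\int p(\varphi^{(j)},a)\,dm_\nu\le2m_\nu(E)+1,\qquad\Pi\big(B\cap\{p(\varphi^{(j)}(Z),c)<4^j\}\big)<3\cdot2^{-j}. \tag{3.6}$$

Enumerate the intervals $I=(r,s]$ with rational endpoints. Apply Lemma 3.4 to $\varphi^{(j)}$, and put $u_j=2^{-j}g_n$ with $n$ large. Then
$$\nu(V^1(u_j))\le2^{-j}(m_\nu(E)+1). \tag{3.7}$$
Moreover, there is a predictable $H_j$ with $|H_j|\le1$ such that, with probability at least $1-2^{-j}$,
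$$\int_IH_j\,du_j(Z)\ge2^{-j-1}\int_Ip(\varphi^{(j)}(Z),c)\,dC^Z-1$$
for the first $j$ intervals $I$. By (3.6), the Borel–Cantelli lemma and Fatou's lemma, for every $I$,
$$\int_IH_j\,du_j(Z)\to\infty\quad\text{a.s. on }\Big\{\int_I1_B\,dC^Z>0\Big\}. \tag{3.8}$$

*Step 3: boundedness.* The map $u\mapsto u(Z)$ sends $\mathcal A$ into the space of semimartingales, which is a complete metrizable vector space in Émery's topology [Em79]. Its graph is closed because $\|u\|_\infty\le\|u\|$. It is therefore continuous, and for each $I$ and $l$,
$$\Big\{\int_IH\,du(Z):\ H\text{ predictable},\ |H|\le1,\ \|u\|\le2l\Big\}\ \text{ is bounded in probability.} \tag{3.9}$$

*Step 4: localization.* By Theorem 2.1, write $u_j=u_j'-u_j''$ with $u_j'+u_j''=V^1(u_j)$. The function $v=\sum_j(u_j'+u_j'')$ is $1$-excessive, and $\nu(v)<\infty$ by (3.7). The function $u_j'\wedge l-u_j''\wedge l$ has norm at most $2l$ and equals $u_j$ on $\{v<l\}$.

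Consider the event that $v(Z_t)<l$ for all $t\in[r,s]$. By the local character of stochastic integrals [Pr05, Chapter IV], on this event we may replace $u_j$ by its truncation in (3.8). Comparing with (3.9), we find that $\int_r^s1_B\,dC^Z=0$ a.s. on this event.

The process $(v\wedge l)(Z)$ is right-continuous by (3.3). Hence all but countably many points of $\{t:v(Z_t)<l\}$ lie inside a rational interval contained in that set. Since $C^Z$ is continuous, $\Pi(B\cap\{v(Z)<l\})=0$ for each $l$. Finally, $v(Z)<\infty$ holds $\Pi$-a.e., because $\nu(v)<\infty$. So $\Pi(B)=0$.

ii). Append the function $f_{k+1}=0$ to $f$. This changes neither $C$ nor $C^Z$. On $N$, redefine the enlarged matrix to be $e_{k+1}\otimes e_{k+1}$. Then (3.2) still holds, and i) gives
$$0=[f_{k+1}(Z)]^c_t\ge\int_0^t1_N(Z)\,dC^Z .\qquad∎$$

## 4 Applications to Dirichlet forms and elliptic diffusions

In this section $Y$ is a second Borel right process on $E$, with laws $\mathbb Q^x$.

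**Energy measures.** Let $m$ and $m'$ be $\sigma$-finite excessive measures for $X$ and $Y$. The Revuz measure of a continuous additive functional $C$ of $X$ is
$$h\mapsto\sup_{t>0}\frac1t\,\mathbb E^m\int_0^th(X)\,dC ,$$
and it is $\sigma$-finite. Let $\mu_{\langle u\rangle}$ and $\mu'_{\langle u\rangle}$ be the Revuz measures of $[u(X)]^c$ and $[u(Y)]^c$.

**Corollary 4.1.** *Assume that $m'\ll m$ and that every $u\in\mathcal A$ is a semimartingale function for $Y$. Then there is a Borel function $\rho\ge0$ such that*
$$\mu'_{\langle u\rangle}=\rho\,\mu_{\langle u\rangle}\quad\text{for all }u\in\mathcal A .$$

*Proof.* We first show that $\mu'_{\langle u\rangle}\ll\mu_{\langle u\rangle}$. Let $\mu_{\langle u\rangle}(N)=0$ and put
$$h(x)=\mathbb E^x\int_0^\infty e^{-t}1_N(X_t)\,d[u(X)]^c_t .$$
This function is Borel, because brackets are limits in probability of Borel functionals of the path. It is bounded, $1$-excessive and zero $m$-a.e. By the strong Markov property at the entrance time of $\{h=0\}$, the set $N\cap\{h=0\}$ is not charged by $[u(X)]^c$ under any $\mathbb P^x$. By Theorem 3.1, ii), it is not charged by $[u(Y)]^c$ either.

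On the other hand, $h(Y)$ is right-continuous, and $h(Y_t)=0$ holds $\mathbb Q^{m'}$-a.s. for each $t$. So $Y$ stays in $\{h=0\}$ under $\mathbb Q^{m'}$. Hence $\mu'_{\langle u\rangle}(N)=0$.

Let $\nu$ be a probability equivalent to $m$, and let $M^{u,c}$ be the continuous martingale part of $u(X)$. The variables $\int_0^\infty e^{-t}dM^{u,c}_t$, $u\in\mathcal A$, lie in the separable space $L^2(\mathbb P^\nu)$. Choose $(u_n)$ which gives a dense sequence of them, and a finite measure $\mu$ equivalent to $\sum_n\mu_{\langle u_n\rangle}$. Then $\mu$ dominates every $\mu_{\langle u\rangle}$.

Let $\gamma_u$ and $\gamma'_u$ be the densities of $\mu_{\langle u\rangle}$ and $\mu'_{\langle u\rangle}$ with respect to $\mu$. Theorem 3.1, i), with $f=(u,v)$, gives
$$\gamma_u=a_{11}(\gamma_u+\gamma_v),\qquad\gamma'_u=a_{11}(\gamma'_u+\gamma'_v).$$
Hence $\gamma_u\gamma'_v=\gamma'_u\gamma_v$ $\mu$-a.e. Define $\rho=\gamma'_{u_n}/\gamma_{u_n}$, where $n$ is the first index with $\gamma_{u_n}>0$. ∎

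Suppose that $X$ and $Y$ are associated with symmetric, strongly local, quasi-regular Dirichlet forms $(\mathcal E,\mathcal F)$ and $(\mathcal E',\mathcal F')$. The zero energy part of Fukushima's decomposition does not contribute to the bracket. So on the form domains the measures above are the usual energy measures [FOT11], and Corollary 4.1 gives
$$\mathcal E'(u,u)=\tfrac12\int\rho\,d\mu_{\langle u\rangle},\qquad u\in\mathcal A\cap\mathcal F'.$$
On these functions, $\mathcal E'$ is related to $\mathcal E$ as the form of a distorted Brownian motion is to the Dirichlet integral.

**Elliptic diffusions.** Let $X$ and $Y$ be diffusions on $\mathbb R^d$ which solve the martingale problems for $\frac12a:D^2+b\cdot\nabla$ and $\frac12a':D^2+b'\cdot\nabla$. The coefficients are bounded and Borel, and $a,a'$ are uniformly elliptic.

**Corollary 4.2.** *Consider the following assertions.*

*i) $X$ and $Y$ have the same semimartingale functions.*

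*ii) Every semimartingale function for $X$ is one for $Y$.*

*iii) $a'=\lambda a$ for a scalar function $\lambda$, outside a set of potential zero for $Y$.*

*Then i) ⇒ ii) ⇒ iii). If the martingale problem for $X$ is well posed, the three assertions are equivalent.*

*Proof.* The implication i) ⇒ ii) is trivial. By Dynkin's formula, $C_c^\infty\subset\mathcal A$. To obtain ii) ⇒ iii), apply Theorem 3.1 to maps $f\in(C_c^\infty)^d$ which equal the identity on large balls.

Assume iii). We may take $\lambda=\operatorname{tr}a'/\operatorname{tr}a$, which is bounded above and away from zero. The time change of $Y$ by the inverse of $\int\lambda(Y)\,dt$ has coefficients $(a,b'/\lambda)$. By Girsanov's theorem and well-posedness, its law is locally equivalent to that of $X$. Both operations and their inverses preserve semimartingales, so i) holds. ∎

## 5 A criterion in the Brownian case

Let $D\subset\mathbb R^d$, $d\ge2$, be a domain with Green function $G$ for $\frac12\Delta$. Derivatives of $G$ are taken in the first variable and are set to zero on the diagonal. Let $Z$ be a continuous adapted $D$-valued process with $Z_0=x$. For killed Brownian motion started at $x$, each nonnegative superharmonic function which is finite at $x$ gives a quasimartingale. We determine when the same is true of $Z$.

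**Theorem 5.1.** *The following assertions are equivalent.*

*i) $u(Z)$ is a quasimartingale for every nonnegative superharmonic function $u$ on $D$ with $u(x)<\infty$.*

*ii) $Z=x+M+A$ is a semimartingale, $\langle M^i,M^j\rangle=\delta_{ij}C$ for an increasing process $C$, and*
$$\kappa:=\sup_{y\in D\setminus\{x\}}\frac1{G(x,y)}\,\mathbb E\int_0^\infty|\nabla G(Z_t,y)\cdot dA_t|<\infty .$$

*In this case $\operatorname{Var}(u(Z))\le(1+2\kappa)\,u(x)$ for all $u$ as in i).*

*Proof.* ii) ⇒ i). First let $u=Gh$ with $0\le h\in C_c^\infty(D)$. By Itô's formula, $u(Z)$ is a local martingale plus $K-\int h(Z)\,dC$, where $K=\int\nabla u(Z)\cdot dA$. By Fubini's theorem, $\mathbb E\int|dK|\le\kappa u(x)$.

Put $S_t=\mathbb E[\int_t^\infty|dK|\mid\mathcal F_t]$. Both $S$ and $u(Z)+S$ are nonnegative supermartingales. Their initial means are at most $\kappa u(x)$ and $(1+\kappa)u(x)$. Hence, for $\lambda>0$,
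$$\operatorname{Var}(u(Z))\le(1+2\kappa)u(x),\qquad\lambda\,\mathbb P\big(\sup_tu(Z_t)>\lambda\big)\le(1+\kappa)u(x). \tag{5.1}$$
Every nonnegative superharmonic function $u$ is the increasing limit of such potentials $u_n$ [Do84, Section 1.IV.10]. So (5.1) holds for all $u$ as in i).

It remains to prove that $u(Z)$ is continuous. Let $D'$ be open and relatively compact in $D$, and let $\varepsilon>0$. The sets $O_n=D'\cap\{u-u_n>\varepsilon\}$ are open and decreasing. Let $w_n(z)$ be the probability that killed Brownian motion from $z$ hits $O_n$. This function is superharmonic and equals $1$ on $O_n$.

By Doob's theorem, $u$ is finite and continuous along a.e. Brownian path from $x$ before its lifetime $\zeta$. Such a path visits $D'$ only during a compact subinterval of $[0,\zeta)$. Dini's theorem then gives $w_n(x)\to0$. By (5.1), applied to $w_n$, we have $\mathbb P(Z\text{ hits }O_n)\to0$. Thus $u_n(Z)\to u(Z)$ locally uniformly in time, a.s.

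i) ⇒ ii). Each function in $C_c^\infty(D)$ is a difference of finite potentials, so $Z$ is a semimartingale. We claim that for some $\kappa'<\infty$,
$$\operatorname{Var}(G(Z,y))\le\kappa'\,G(x,y)\quad\text{for all }y\ne x. \tag{5.2}$$
Take any sequence $y_n\neq x$ and put $k_n=G(\cdot,y_n)/G(x,y_n)$. For nonnegative $(t_n)\in\ell^1$, assertion i) applies to $\sum t_nk_n$. In particular $\sup_n\mathbb Ek_n(Z_t)<\infty$ for each $t$. The sums which define $\operatorname{Var}(\sum t_nk_n(Z))$ thus form a pointwise bounded family of continuous seminorms on $\ell^1$. The uniform boundedness principle gives $\sup_n\operatorname{Var}(k_n(Z))<\infty$, and (5.2) follows.

Write $dA=b\,d\Lambda$ and $d\langle M\rangle=c\,d\Lambda$, with $\Lambda$ continuous and increasing. For $y\ne x$ the quasimartingale $G(Z,y)$ has finite paths, so $Z$ a.s. avoids $y$. The expected total variation of the drift of a quasimartingale is at most its variation, by Rao's decomposition. Itô's formula and (5.2) therefore give
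$$\mathbb E\int_0^\infty\Big|b_t\cdot\nabla G(Z_t,y)+\tfrac12\,c_t:D^2G(Z_t,y)\Big|\,d\Lambda_t\le\kappa'\,G(x,y). \tag{5.3}$$

Integrate (5.3) in $y$. For $d\Lambda\,d\mathbb P$-a.e. $(t,\omega)$, the integrand is locally integrable in $y$ on $D\setminus\{x\}$. Its first term is integrable near $y=Z_t$. With $z=Z_t-y$, its second term differs by a locally bounded function from a nonzero multiple of
$$|z|^{-d}\big(d\,c_t[z]/|z|^2-\operatorname{tr}c_t\big).$$
This is integrable near $z=0$ only if $c_t$ is a multiple of the identity. Since $d\langle M\rangle$ does not charge $\{Z=x\}$, we obtain $\langle M^i,M^j\rangle=\delta_{ij}C$. The second term in (5.3) then vanishes by harmonicity, and $\kappa\le\kappa'$. ∎

The bound on $\kappa$ resembles the Kato condition of Bass and Chen [BaC03], but it involves only the component of the drift along $\nabla G$.

**Example: reflecting Brownian motion.** Let $O\subset\mathbb R^d$, $d\ge3$, be a bounded Lipschitz domain with surface measure $\sigma$ and inward normal $\mathbf n$. Let $Z$ be reflecting Brownian motion in $\overline O$, started at $x\in O$ and stopped at an independent exponential time. Take $D=\mathbb R^d$.

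**Corollary 5.2.** *The process $Z$ satisfies Theorem 5.1, i), if and only if*
$$\sup_{y\in\mathbb R^d}\int_{\partial O}\frac{|\mathbf n(z)\cdot(z-y)|}{|z-y|^d}\,\sigma(dz)<\infty. \tag{5.4}$$

*Proof.* By [BH90], [BH91], $M$ is a stopped Brownian motion and $dA=\frac12\mathbf n(Z)\,dL$, where $L$ is the stopped boundary local time. Moreover $\mathbb E\int h(Z)\,dL=\int r(x,z)h(z)\,\sigma(dz)$, where the resolvent density $r(x,\cdot)$ is bounded above and away from zero on $\partial O$.

Let $v(y)$ be the integral in (5.4). Then $\kappa<\infty$ if and only if $|x-y|^{d-2}v(y)$ is bounded. Since $v$ is bounded near $x$ and is $O(|y|^{1-d})$ at infinity, this is equivalent to (5.4). ∎

Condition (5.4) is Král's condition of bounded cyclic variation [Kra80]. It holds for convex domains and for $C^{1,\alpha}$ domains. It fails for a $C^1$ domain whose boundary near $0$ is the graph of $|z'|\sin(\log|z'|)/\log|z'|$, because the integral at $y=0$ diverges like $\int_0dr/(r|\log r|)$. In that domain reflecting Brownian motion is a semimartingale, yet it does not inherit all the Brownian quasimartingale functions.

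**Final remarks.** Theorem 3.1 cannot recover the clock or the drift, since time change and locally equivalent changes of measure preserve semimartingales. It cannot recover the jumps either; see the example on adding jumps in [BC18, Section 4]. For general $X$ we have not characterized the drifts and jumps that are compatible with (3.3). Theorem 2.3 settles the inheritance problem when $X$ is transient and the variation is not increased, and Theorem 5.1 settles it for continuous processes when $X$ is Brownian motion.

## References

[BaC03] R. F. Bass, Z.-Q. Chen, Brownian motion with singular drift, *Ann. Probab.* 31 (2003).

[BH90] R. F. Bass, P. Hsu, The semimartingale structure of reflecting Brownian motion, *Proc. Amer. Math. Soc.* 108 (1990).

[BH91] R. F. Bass, P. Hsu, Some potential theory for reflecting Brownian motion in Hölder and Lipschitz domains, *Ann. Probab.* 19 (1991).

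[BxC77] J. R. Baxter, R. V. Chacon, Compactness of stopping times, *Z. Wahrsch. Verw. Gebiete* 40 (1977).

[BC18] L. Beznea, I. Cîmpean, Quasimartingales associated to Markov processes, *Trans. Amer. Math. Soc.* 370 (2018); arXiv:1702.06282.

[BGM62] R. M. Blumenthal, R. K. Getoor, H. P. McKean, Markov processes with identical hitting distributions, *Illinois J. Math.* 6 (1962).

[BB04] N. Boboc, Gh. Bucur, Hitting distributions domination and subordinate resolvents; an analytic approach, BiBoS preprint 04-10-160.

[Ci72] E. Çinlar, Markov additive processes I, II, *Z. Wahrsch. Verw. Gebiete* 24 (1972).

[CJPS80] E. Çinlar, J. Jacod, P. Protter, M. J. Sharpe, Semimartingales and Markov processes, *Z. Wahrsch. Verw. Gebiete* 54 (1980).

[dLM64] K. de Leeuw, H. Mirkil, A priori estimates for differential operators in $L_\infty$ norm, *Illinois J. Math.* 8 (1964).

[Do84] J. L. Doob, *Classical Potential Theory and Its Probabilistic Counterpart*, Springer, 1984.

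[Em79] M. Émery, Une topologie sur l'espace des semimartingales, *Séminaire de Probabilités* XIII (1979).

[Fi88] P. J. Fitzsimmons, Penetration times and Skorohod stopping, *Séminaire de Probabilités* XXII (1988), 166–174.

[Fu99] M. Fukushima, On semi-martingale characterizations of functionals of symmetric Markov processes, *Electron. J. Probab.* 4 (1999).

[FOT11] M. Fukushima, Y. Oshima, M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed., de Gruyter, 2011.

[Ge90] R. K. Getoor, *Excessive Measures*, Birkhäuser, 1990.

[GU13] A. Gushchin, M. Urusov, Processes that can be embedded in a geometric Brownian motion, arXiv:1310.1172.

[HJ14] M. Hmissi, K. Janssen, On $S$-subordination and applications to entrance laws, *Rev. Roumaine Math. Pures Appl.* 59 (2014).

[Ke95] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[KK16] B. Kirchheim, J. Kristensen, On rank one convex functions that are homogeneous of degree one, *Arch. Ration. Mech. Anal.* 221 (2016); arXiv:1505.04654.

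[Kra80] J. Král, *Integral Operators in Potential Theory*, Lecture Notes in Math. 823, Springer, 1980.

[Kry73] N. V. Krylov, On the selection of a Markov process from a system of processes and the construction of quasi-diffusion processes, *Math. USSR Izv.* 7 (1973).

[LB26] *Can Lévy processes be embedded into Brownian motion without extra randomness?*, arXiv:2612.33180.

[Mo72] I. Monroe, On embedding right continuous martingales in Brownian motion, *Ann. Math. Statist.* 43 (1972).

[Or62] D. Ornstein, A non-inequality for differential operators in the $L_1$ norm, *Arch. Ration. Mech. Anal.* 11 (1962).

[Pr05] P. Protter, *Stochastic Integration and Differential Equations*, 2nd ed., Springer, 2005.

[Ro71] H. Rost, The stopping distributions of a Markov process, *Invent. Math.* 14 (1971).

[Sh88] M. Sharpe, *General Theory of Markov Processes*, Academic Press, 1988.

[Shi67] C. T. Shih, Markov processes whose hitting distributions are dominated by those of a given process, *Trans. Amer. Math. Soc.* 129 (1967).

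[So26] K. O. Sokolov, Markovization of randomized stopping times, arXiv:2609.24652.
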